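# Long-Time Kinetics of Coalescence and Annihilation on Percolation Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous long-time laws for diffusion-limited coalescence, $A+A\to A$, and annihilation, $A+A\to0$, in bond percolation on $\mathbb Z^d$. Above the percolation threshold we obtain the exact asymptotic concentration, with its amplitude and an error bound, for every $d\ge2$. This extends the Bramson–Griffeath laws to the diluted lattice. Below the threshold the decay is a stretched exponential with exponent $1/3$ in every dimension, which disproves the predicted lattice-animal exponent. At the threshold, for $d\ge11$, the decay is of exact order $1/t$.

## I. Introduction

Excitons that fuse in a mixed molecular crystal move on the clusters of a percolation network [1]. Each finite cluster eventually retains at most one particle, so the concentration $c(t)$ tends to a nonzero limit. The kinetic problem is to find the excess $\Delta c(t)=c(t)-c(\infty)$.

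Mandache and ben-Avraham [2] analyzed collections of one-dimensional domains and passed to percolation by scaling arguments. In three dimensions they predicted a stretched exponential below the threshold $p_c$, with an exponent of about $0.37$ set by lattice animals. At $p_c$ they predicted $t^{-(\tau-1)d_s/2}$, where $\tau$ is the cluster-size exponent and $d_s$ the spectral dimension. Above $p_c$ they predicted $1/t$, without an amplitude.

Exact asymptotics are known in more regular media. Bramson and Griffeath [3], using a theorem of Sawyer [4], treated $\mathbb Z^d$, and van den Berg and Kesten [5] developed a rate-equation approach. Hermon, Li, Yao and Zhang [6] reached transient unimodular transitive graphs, as well as Galton–Watson trees and configuration models with bounded degrees of at least three. Their sharp results use transitivity or a uniform spectral gap, and percolation clusters have neither. For such clusters one knows a lower bound of order $1/t$ on the occupation probability [7], the recurrence of collisions in $d=2$ [8], and scaling limits for one or two walkers at $p_c$ in high dimensions [9]. Coalescence times are known for Erdős–Rényi graphs [10]. To our knowledge the decay of $\Delta c$ has not been established in any of the three regimes for $d\ge2$.

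In our model each bond of $\mathbb Z^d$ is open with probability $p\in(0,1)$. A particle crosses each adjacent open bond at rate one, and particles react on contact. The initial occupation numbers are independent Poisson variables of mean $c_0\in(0,\infty]$. We state the results for coalescence. They hold for annihilation with the right side of (3) halved.

Section II treats a single cluster. In Section III A we show that for $p<p_c$, in every dimension,

$$
e^{-[\beta(\zeta_1)+o(1)]\,t^{1/3}}\le\Delta c(t)\le e^{-[\beta(\zeta)+o(1)]\,t^{1/3}},\qquad \beta(z)=3\left(\frac{\pi z}{2}\right)^{2/3}. \tag{1}
$$

Here $\zeta>0$ is the exponential decay rate of the cluster-size distribution, and $\zeta_1=-\ln[p(1-p)^{2d-2}]$. In Section III B we show that for $p=p_c$ and $d\ge11$ there are constants $\kappa,C>0$ such that, for large $t$,

$$
\kappa/t\le\Delta c(t)\le C/t. \tag{2}
$$

Section IV contains the main result: for every $p>p_c$,

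$$
\Delta c(t)=\begin{cases}\dfrac{\ln t}{4\pi Dt}\,\big[1+O\big((\ln t)^{-1/3}\big)\big], & d=2,\\[3mm] \dfrac{\theta}{kt}\,\big[1+O\big(t^{-1/(13d)}\big)\big], & d\ge3.\end{cases} \tag{3}
$$

Here $\theta$ is the density of the infinite cluster $\mathcal K_\infty$, and $D$ is the diffusion coefficient of one walker on it. The rate constant is

$$
k=\Big\langle\sum_{y\sim0}\Pr(\text{independent walkers from }0\text{ and }y\text{ never meet})\Big\rangle_\infty>0. \tag{4}
$$

The sum runs over sites joined to $0$ by an open bond, and $\langle\cdot\rangle_\infty$ is the average conditioned on $0\in\mathcal K_\infty$. Section V discusses what remains open.

## II. Coalescence in a single cluster

We write $\mathbb P$ for the law of the bonds, $\Pr$ and $E$ for the dynamics with the bonds fixed, and $\langle\cdot\rangle$ for the average over both. The positive constants $C,\kappa$ depend only on $d,p,c_0$ and may change from line to line.

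We use the standard graphical construction [11]. Each open bond carries two Poisson clocks of rate one, one for each direction. A walker starts from every site, and when the clock $x\to y$ rings, all walkers at $x$ move to $y$. Walkers are independent until they meet. Let $X^x_t$ be the position of the walker from $x$, and $P_t(x,y)=P_t(y,x)$ its transition probability. Put

$$
Z_t=\{x:X^x_t=0\},\qquad n_t=|Z_t|.
$$

Under coalescence the origin is occupied when $Z_t$ initially held a particle. Under annihilation it is occupied when $Z_t$ held an odd number. Hence

$$
c(t)=\langle1-e^{-c_0n_t}\rangle,\qquad c^{\rm annil}(t)=\tfrac12\langle1-e^{-2c_0n_t}\rangle, \tag{5}
$$

with $\infty\cdot0=0$. It therefore suffices to study coalescence.

Reading the clocks backward shows that $Z_t$ is distributed as a voter model started from $\{0\}$. Across each of the $|\partial Z|$ open bonds leaving $Z$, the set gains a site at rate one and loses a site at rate one. Thus, for bounded $f$,

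$$
\frac{d}{dt}Ef(n_t)=E\big\{|\partial Z_t|\,[f(n_t+1)+f(n_t-1)-2f(n_t)]\big\}. \tag{6}
$$

Consider a finite cluster $\mathcal K$ of $n\ge2$ sites. Let $\mathcal N_t$ be its number of particles and $e_{\mathcal K}(t)=E(\mathcal N_t-1)_+$ its mean excess. Write $\mathcal E(f)=\sum_{\rm bonds}[f(x)-f(y)]^2$, and let $\gamma(\mathcal K)=\min_f\mathcal E(f)/\sum_x[f(x)-\bar f]^2$ be the spectral gap, where $\bar f$ is the mean of $f$. Then

$$
(1-e^{-c_0})^2\,e^{-\gamma(\mathcal K)t}\le e_{\mathcal K}(t)\le n\,e^{-\gamma_nt},\qquad \gamma_n=4\sin^2\frac{\pi}{2n}. \tag{7}
$$

The upper bound uses the familiar comparison of $n_t$ with a simple random walk [12]. Take $f(j)=\sin(\pi j/n)$ in (6). Since $|\partial Z_t|\ge1$ whenever $0<n_t<n$, we get $Ef(n_t)\le f(1)e^{-\gamma_nt}$, and hence $\Pr(0<n_t<n)\le e^{-\gamma_nt}$. If two or more particles remain, this event holds with any occupied site as the origin. Summing over sites gives the bound.

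For the lower bound, let $f$ be an eigenfunction for $\gamma=\gamma(\mathcal K)$, with its maximum at $x$ and its minimum at $y$. Then

$$
e^{-\gamma t}[f(x)-f(y)]=E[f(X^x_t)-f(X^y_t)]\le[f(x)-f(y)]\Pr(X^x_t\ne X^y_t).
$$

Both sites are initially occupied with probability $(1-e^{-c_0})^2$, which proves (7).

## III. Systems consisting of finite clusters

Let $\mathcal K_0$ be the cluster of the origin. The sum of a quantity $f$ over finite clusters, per lattice site, is

$$
\nu[f]=\big\langle f(\mathcal K_0)/|\mathcal K_0|\,;\ |\mathcal K_0|<\infty\big\rangle. \tag{8}
$$

We identify an event with its indicator. By translation invariance, the finite clusters contribute $\nu[e_{\mathcal K}(t)]$ to $\Delta c(t)$.

### A. Below the threshold

For $p<p_c$ the limit $\zeta=-\lim n^{-1}\ln\mathbb P(|\mathcal K_0|=n)$ exists and is positive [13, Sec. 6.3]. A straight segment of $n$ sites has gap $\gamma_n$, so both bounds in (7) have the same rate for it. Keeping only such segments in the lower bound gives

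$$
(1-e^{-c_0})^2\sum_{n\ge2}p^{n-1}(1-p)^{(2d-2)n+2}e^{-\gamma_nt}\le\Delta c(t)\le\sum_{n\ge2}\mathbb P(|\mathcal K_0|=n)\,e^{-\gamma_nt}. \tag{9}
$$

Now $n^2\gamma_n\to\pi^2$, and the minimum of $zn+\pi^2t/n^2$ over $n>0$ is $\beta(z)t^{1/3}$. Laplace's method yields (1).

Thus segments alone outlast the contribution attributed to typical lattice animals in [2]. The corresponding role of linear clusters in one-particle relaxation is known from Bray and Rodgers and from Kirsch and Müller [14].

Counting trees gives $\mathbb P(|\mathcal K_0|\ge n)\le(2dep)^{n-1}$, so the two constants in (1) have ratio tending to one as $p\to0$. In $d=1$ they coincide, and are smaller than the constant of [2] by a factor $2^{1/3}$. The slowest rate used there, $2\pi^2D/L^2$, is that of a ring of length $L$. Reflecting ends give half that rate.

### B. At the threshold

For $d\ge11$ the triangle condition holds [15]. We use two of its consequences. The first [16] is

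$$
\kappa n^{-1/2}\le\mathbb P(|\mathcal K_0|\ge n)\le Cn^{-1/2}. \tag{10}
$$

The second [17, Thm. 1.2] holds for percolation with parameter $p_c$ on any subgraph of $\mathbb Z^d$:

$$
\mathbb P(\text{some site is at distance }r\text{ from }0)\le C_1/r. \tag{11}
$$

In this subsection and in Appendix A, distances are measured along open bonds.

*Upper bound.* Suppose a cluster of $n$ sites can be partitioned, for every integer $j\ge1$, into at most $j$ connected pieces, each satisfying

$$
(\text{number of sites})\times(\text{diameter of the piece})\le Hj^{-4/3}. \tag{12}
$$

We claim that

$$
e_{\mathcal K}(t)\le C\phi(H/t),\qquad\phi(x)=\min(x^2,x^{4/5}). \tag{13}
$$

Consider $m\ge2$ independent walkers, killed at the first encounter. Let $f(x_1,\dots,x_m)$ vanish whenever two arguments coincide, and use (12) with $j=\lfloor m/2\rfloor$. By the Cauchy–Schwarz inequality, a function $g$ on a piece that vanishes at one of its sites obeys $\sum g^2\le Hj^{-4/3}\mathcal E(g)$. Apply this to each variable of $f$, on every piece that contains another walker, and sum. In any configuration at least $m/2$ walkers share a piece, so

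$$
\tfrac m2\sum f^2\le Hj^{-4/3}\,\mathcal E_m(f),
$$

where $\mathcal E_m$ is the Dirichlet form of the $m$ walkers. The slowest decay rate of the killed system is therefore at least $\kappa m^{7/3}/H$.

Next, $P_u(x,x)-1/n$ decreases in $u$. Its time integral equals $\max_f[f(x)-\bar f]^2/\mathcal E(f)$, which is at most the diameter. With (12) for $j=1$ and $P_u(x,y)^2\le P_u(x,x)P_u(y,y)$, this gives $nP_u(x,y)\le1+H/u$. Use this bound on $[0,u]$ and the decay rate on $[u,2u]$. From any starting sites,

$$
\Pr(m\text{ walkers avoid each other up to time }2u)\le\big[(1+H/u)\,e^{-\kappa m^{4/3}u/H}\big]^m.
$$

We now follow the successive halvings of the particle number, in the spirit of [18]. Let $\sigma_m$ be the first time with fewer than $m$ particles. At time $\sigma_{2m}$ there are at most $4^m$ sets of $m$ particles. Taking $u=yHm^{-5/4}$ with $y\ge1$,

$$
\Pr(\sigma_m-\sigma_{2m}>2u)\le\min\big(1,\,8m^{5/4}e^{-\kappa ym^{1/12}}\big)^m\le Ce^{-\kappa y/2}.
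$$

Minkowski's inequality over $m,2m,4m,\dots$ gives $E\sigma_m^2\le CH^2m^{-5/2}$. Then

$$
e_{\mathcal K}(t)=\sum_{m\ge2}\Pr(\sigma_m>t)\le\sum_{m\ge2}\min\big(1,\,CH^2t^{-2}m^{-5/2}\big),
$$

which is (13).

Appendix A assigns to each cluster a length $W$ such that its diameter is less than $2W$, (12) holds with $H=CW^3$, and

$$
\nu[W>w]\le Cw^{-3}\qquad(w>0). \tag{14}
$$

Hence $\Delta c(t)\le C\nu[\phi(W^3/t)]\le(C/t)\int_0^\infty\phi'(x)\,dx/x$. The integral converges, which proves the upper bound in (2).

*Lower bound.* Fix a large $v$, put $g=1/v$, and let $M=\langle1-(1-g)^{|\mathcal K_0|}\rangle$. The Aizenman–Barsky inequality [19; 13, Sec. 5.3] states that

$$
M\le g\,\partial_gM+M^2+pM\,\partial_pM.
$$

If sites are marked independently with probability $g$, then $M-g\,\partial_gM$ is the probability that $\mathcal K_0$ has at least two marks. By (10) this is at least $\kappa\sqrt g$, while $M\le C\sqrt g$. Thus $\partial_pM\ge\kappa$.

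Let $\mathcal K_1,\mathcal K_2$ be the clusters at the ends of a fixed bond, with sizes $m_1,m_2$. Russo's formula gives

$$
\begin{aligned}\kappa\le(1-p)\,\partial_pM&=2d\,\big\langle m_1(1-g)^{m_1}[1-(1-g)^{m_2}]\,;\,\mathcal K_1\ne\mathcal K_2\big\rangle\\&\le\frac{2d}{v}\big\langle\min(m_1,v)\min(m_2,v)\,;\,\mathcal K_1\ne\mathcal K_2\big\rangle.\end{aligned}
$$

Given one cluster, the other is stochastically smaller than $\mathcal K_0$. By (10), sizes outside $[\epsilon v,v/\epsilon]$ therefore contribute at most $C\sqrt\epsilon$ to the last expression. Fix $\epsilon$ small enough. With probability at least $\kappa/v$, the two clusters are then distinct and both sizes lie in this interval.

Call an open bond a *balanced bridge* if deleting it splits its cluster into two parts with sizes in $[\epsilon v,v/\epsilon]$. Let $B$ count these bonds in a cluster. Opening the fixed bond multiplies probabilities by $p/(1-p)$, so

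$$
\nu[B]\ge\kappa/v. \tag{15}
$$

If $B\ge1$, the balanced bridges join the parts between them into a tree. Each leaf has at least $\epsilon v$ sites, so there are at most $2/\epsilon^2$ leaves. Some path between two leaves therefore has $\ell\ge\epsilon^2B/2$ bridges. In particular $B\le CW$. Let $f(x)$ count the bridges of this path that separate $x$ from the first leaf. Then $\mathcal E(f)=\ell$ and $\sum(f-\bar f)^2\ge\epsilon v\ell^2/2$, so

$$
\gamma(\mathcal K)\le C/(vB). \tag{16}
$$

By (14), clusters with $B>J\sqrt v$ contribute at most $C/(J^2v)$ to $\nu[B]$. By (10), those with $B<\sqrt v/J$ contribute at most $(\sqrt v/J)\,\nu[|\mathcal K|\ge\epsilon v]\le C/(Jv)$. For a large fixed $J$, (15) thus implies $\nu[B\ge\sqrt v/J]\ge\kappa v^{-3/2}$. Choose $v=t^{2/3}$. These clusters have $\gamma t\le C$ by (16), and (7) gives the lower bound in (2).

## IV. Reactions in the infinite cluster

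Let $p>p_c$ and $d\ge2$. We write $|x|$ for the maximum norm and $\Lambda_R=\{x:|x|\le R\}$. A quantity is *negligible* if it decays faster than every power of $t$. We need three known facts.

First, $\mathbb P(|\mathcal K_0|=n)\le e^{-\kappa\sqrt n}$ [13, Sec. 8.6]. By (7), the finite clusters contribute negligibly to $\Delta c$. We must therefore evaluate $\theta\,U(t,c_0)$, where

$$
U(t,\lambda)=\langle1-e^{-\lambda n_t}\rangle_\infty.
$$

Second, in every bond configuration $P_u(x,y)\le\exp[-a|x-y|+2u(\cosh a-1)]$ for all $a>0$. This is Davies' bound [20], obtained by differentiating $\sum_ye^{\pm2ay_i}P_u(x,y)^2$ in $u$. A walker stays put for unit time with probability at least $e^{-2d}$, so for $r\ge1$

$$
\Pr(X^x\text{ visits }y\text{ by time }r)\le Cr\,e^{-|x-y|/\sqrt r}. \tag{17}
$$

Third, let $G_u(x)=(4\pi Du)^{-d/2}e^{-x\cdot x/4Du}$. Dario and Gu [21, Thm. 1] provide random times $T(x)\ge1$ with $\mathbb P(T(x)>u)\le Ce^{-\kappa u^\delta}$, for some $\delta>0$, with the following property. If $x,y\in\mathcal K_\infty$ and $u\ge\max(T(x),\|x-y\|_2)$, then $P_u(x,y)$ differs from $\theta^{-1}G_u(y-x)$ by at most $Cu^{-d/2-1/4}e^{-|x-y|^2/Cu}$. Davies' bound with $a=u^{-1/2}$ covers $\|x-y\|_2>u$. Hence, for all $x,y\in\mathcal K_\infty$ and $u\ge T(x)$,

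$$
|P_u(x,y)-\theta^{-1}G_u(y-x)|\le Cu^{-d/2-1/4}\,e^{-|x-y|/(2\sqrt u)}. \tag{18}
$$

The proofs in [4,6] compute all moments of $n_t$. We instead show that $U$ nearly satisfies a linear first-order equation, whose coefficient involves only two walkers.

### A. The rate constant

Let $b_t(x)$ be the number of $y\sim x$ with $X^y_t\ne X^x_t$. Put $a_t(x)=Eb_t(x)$ and $k_t=\langle a_t(0)\rangle_\infty$. All three are nonincreasing in $t$, and $k_t\to k$.

Start two independent walkers at the origin, and decompose according to the last time $u\le t$ at which they are together:

$$
1=P_{2t}(0,0)+2\int_0^t\sum_zP_u(0,z)^2\,a_{t-u}(z)\,du.
$$

Averaging and translating $z$ to the origin gives

$$
1=\langle P_{2t}(0,0)\rangle_\infty+2\int_0^t\langle P_{2u}(0,0)\,a_{t-u}(0)\rangle_\infty\,du. \tag{19}
$$

By (18), $\langle\sup_yP_u(0,y)\rangle_\infty\le Cu^{-d/2}$.

For $d\ge3$, dominated convergence in (19) shows that $k>0$. Two independent walkers that meet stay together for unit time with probability at least $e^{-4d}$. Therefore

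$$
0\le k_t-k\le e^{4d}\int_t^\infty\Big\langle\sum_{y\sim0}P_{2u}(0,y)\Big\rangle_\infty du\le Ct^{-1/2}\qquad(d\ge3). \tag{20}
$$

For $d=2$, put $K=4\pi D\theta$ and $u_0=(\ln t)^{1/4}$. For $u\ge u_0$, (18) gives

$$
2\langle P_{2u}(0,0)\,a_{t-u}(0)\rangle_\infty=k_{t-u}\big[(Ku)^{-1}+O(u^{-5/4})\big]+O(e^{-\kappa u^\delta}).
$$

The last term integrates to $O(1/\ln t)$. Discarding $u<u_0$ in (19) and using $k_{t-u}\ge k_t$, we find

$$
k_t\,[K^{-1}\ln t-Cu_0]\le1+C/\ln t.
$$

This bound shows that the range $u>t/2$ contributes $O(1/\ln t)$ to (19). On $u\le t/2$ we use $k_{t-u}\le k_{t/2}$, together with $P_{2u}\le1$ for $u<u_0$, to get

$$
k_{t/2}\,[K^{-1}\ln t+Cu_0]\ge1-C/\ln t.
$$

Together these give

$$
k_t=\frac{4\pi D\theta}{\ln t}\big[1+O\big((\ln t)^{-3/4}\big)\big]\qquad(d=2). \tag{21}
$$

### B. Separation of scales

Fix a large $t$, and set

$$
h=t^{1/(6d)},\ \ \eta=1/h\quad(d\ge3);\qquad h=e^{(\ln t)^{1/4}},\ \ \eta=(\ln t)^{-3/4}\quad(d=2).
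$$

Define two lengths and two times by

$$
R=(t/h^2)^{1/d},\qquad L=R/h^2,\qquad r=R^2/h^2,\qquad s=R^2/h^8.
$$

Then $s\ge h^2$ and $s+r\le t/h$. In $d=2$ we have $s=t/h^{10}$. By (20) and (21),

$$
k_s-k_t+1/h\le C\eta k_t. \tag{22}
$$

Let $N_t(x)$ be the number of walkers located at $X^x_t$ at time $t$. We show that this mass is nearly uncorrelated with the early encounters near $x$. Uniformly in $t/h\le t'\le t$ and $0<\lambda\le h/t$,

$$
\big\langle b_s(0)\,e^{-\lambda N_{t'}(0)}\big\rangle_\infty=k_s\big\langle e^{-\lambda N_{t'}(0)}\big\rangle_\infty+O(1/h). \tag{23}
$$

Fix the bonds. Call a clock ring *inner* if it occurs by time $s+r$ and points away from a site of $\Lambda_R$. Call a walker *remote* if it avoids $\Lambda_R$ up to time $s+r$. Since $R/\sqrt r=h$, (17) shows that the mean number of non-remote walkers is at most $CR^d$.

Let $Y(z)$ count the remote walkers that coincide at time $t'$ with a walker launched from $z$ at time $s+r$. The variables $Y(z)$ are independent of the inner rings. For $y\in\Lambda_L$, the difference $N_{t'}(y)-Y(X^y_{s+r})$ lies between zero and the number of non-remote walkers. Replacing $N_{t'}(y)$ by $Y(X^y_{s+r})$ in the exponential thus costs $O(\lambda R^d)=O(1/h)$ in mean.

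Except with negligible probability, the walkers from $y$ and its neighbors remain in $\Lambda_R$ up to time $s+r$. The inner rings determine this event, and on it they determine $b_s(y)$ and $X^y_{s+r}$. With $\Psi(z)=Ee^{-\lambda Y(z)}$, independence and the Markov property at time $s$ give

$$
E\big[b_s(y)e^{-\lambda N_{t'}(y)}\big]=E\Big[b_s(y)\sum_zP_r(X^y_s,z)\Psi(z)\Big]+O(1/h).
$$

Suppose $y\in\mathcal K_\infty$. Except with negligible probability, $X^y_s\in\Lambda_{2L}$ and $T\le r$ throughout $\Lambda_{2L}$. By (18), the sum over $z$ is then within $C(r^{-1/4}+L/\sqrt r)=O(1/h)$ of

$$
F=\theta^{-1}\sum_{z\in\mathcal K_\infty}G_r(z)\Psi(z).
$$

This is a bounded function of the bonds that does not depend on $y$. The same argument applies with $b_s(y)$ replaced by $1$. So, outside a set of bond configurations of negligible probability, every $y\in\Lambda_L\cap\mathcal K_\infty$ satisfies

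$$
E\big[b_s(y)e^{-\lambda N_{t'}(y)}\big]=a_s(y)F+O(1/h),\qquad E\big[e^{-\lambda N_{t'}(y)}\big]=F+O(1/h). \tag{24}
$$

The variable $a_s(y)\mathbf 1\{y\in\mathcal K_\infty\}$ differs negligibly, in mean, from a bounded function of the bonds within distance $h\sqrt s=L/h$ of $y$. To see this, stop the walkers at that distance, and replace membership in $\mathcal K_\infty$ by connection to that distance. The average of the local function over $\Lambda_L$ has variance $O(h^{-d})$. Hence the average of $a_s(y)\mathbf 1\{y\in\mathcal K_\infty\}$ is within $O(1/h)$ of $\theta k_s$ in mean. Likewise the average of $\mathbf 1\{y\in\mathcal K_\infty\}$ is within $O(1/h)$ of $\theta$.

Multiply (24) by $\mathbf 1\{y\in\mathcal K_\infty\}$ and average over $y\in\Lambda_L$ and over the bonds. By translation invariance, the two averages in (23) equal $k_s\langle F\rangle+O(1/h)$ and $\langle F\rangle+O(1/h)$. This proves (23).

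### C. Small initial concentrations

We have $|\partial Z_t|=\sum_{x\in Z_t}b_t(x)$, and $N_t(x)=n_t$ for $x\in Z_t$. Translating $x$ to the origin in (6), and likewise in $\partial_\lambda U=\langle n_te^{-\lambda n_t}\rangle_\infty$, gives two exact identities:

$$
\partial_tU=-2(\cosh\lambda-1)\big\langle b_t(0)e^{-\lambda N_t(0)}\big\rangle_\infty,\qquad\partial_\lambda U=\big\langle e^{-\lambda N_t(0)}\big\rangle_\infty. \tag{25}
$$

Apply them at time $t'$. Replacing $b_{t'}$ by $b_s$ changes the first average by at most $k_s-k_t$. So (22) and (23) give

$$
\partial_{t'}U+k_t\lambda^2\,\partial_\lambda U=O(\eta k_t\lambda^2),\qquad t/h\le t'\le t,\quad0<\lambda\le h/t.
$$

The characteristic ending at $(t,\lambda)$ is $1/\lambda(t')=1/\lambda+k_t(t-t')$. It stays below $\lambda$, and along it $|dU|\le C\eta\,d\lambda(t')$. Hence $U(t,\lambda)=U(t/h,\lambda_0)+O(\eta\lambda)$, where $\lambda_0=\lambda(t/h)$.

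Since $U(0,\lambda)=1-e^{-\lambda}$, (25) gives $U(t/h,\lambda_0)=\lambda_0+O(\lambda_0^2t/h)$. Also $\lambda_0t/h\le2/(k_th)\le C\eta$. We conclude that

$$
U(t,\lambda)=\frac1{\lambda^{-1}+k_tt}+O(\eta\lambda),\qquad0<\lambda\le h/t. \tag{26}
$$

### D. Arbitrary initial concentrations

The function $U$ increases with $\lambda$. Taking $\lambda=1/(\sqrt\eta\,k_tt)$ in (26) gives

$$
U(t,c_0)\ge\frac{1-C\sqrt\eta}{k_tt}. \tag{27}
$$

For the opposite bound we let a short initial period dilute the system, as in [3]. Let $\rho_t(x)$ be the probability, for fixed bonds and $c_0=\infty$, that $x$ is occupied at time $t$. Appendix B shows that for some constant $A$ and all large $t$,

$$
\big\langle\big(\rho_t(0)-At^{-1}\ln t\big)_+\big\rangle_\infty\le t^{-2}. \tag{28}
$$

Put $t_1=\sqrt\eta\,t$, $\mu=At_1^{-1}\ln t_1$ and $J=\ln(1/\eta)$. The sites at time $t_1$ that lead to the origin at time $t_1+t$ form a copy of $Z_t$. For fixed bonds this copy is independent of the earlier evolution. Using $\rho\le\mu+(\rho-\mu)_+$, translation invariance and (28),

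$$
U(t_1+t,\infty)\le\Big\langle\min\Big(1,\sum_{x\in Z_t}\rho_{t_1}(x)\Big)\Big\rangle_\infty\le\langle\min(1,\mu n_t)\rangle_\infty+t_1^{-2}\le\frac{U(t,J\mu)}{1-\eta}+t_1^{-2}.
$$

The last step uses $\min(1,x)\le(1-e^{-Jx})/(1-e^{-J})$. Since $J\mu\le h/t$ for large $t$, (26) yields

$$
U(t_1+t,\infty)\le\frac{1+C\sqrt\eta\,J\,k_t\ln t}{k_tt}. \tag{29}
$$

The relative error is $O((\ln t)^{-3/8}\ln\ln t)$ for $d=2$ and $O(t^{-1/(12d)}\ln^2t)$ for $d\ge3$. Every large time has the form $t_1+t$, and $t_1/t=\sqrt\eta$. Equations (27) and (29), with (20) and (21), therefore prove (3).

## V. Summary and discussion

Above $p_c$ the concentration obeys (3) for every $d\ge2$ and every initial concentration. In two dimensions the disorder enters the leading term only through $D$, because the density of the infinite cluster cancels. In higher dimensions the amplitude is fixed by the two-walker constant (4). Below $p_c$ the stretching exponent is $1/3$, so the value $0.37$ of [2] cannot hold asymptotically. At $p_c$, (2) confirms the scaling formula of [2] in high dimensions, where $\tau=5/2$ and $d_s=4/3$, and excludes logarithmic corrections.

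Several questions remain open. We have not determined the critical decay for $2\le d\le10$, although the proof of (2) works wherever (10) and (11) hold. In particular the three-dimensional prediction $t^{-0.79}$ of [2] is unproved. We have not identified the amplitude in (2), nor shown that $t^{-1/3}\ln\Delta c$ converges for fixed $p<p_c$ and $d\ge2$. The error terms in (3) have not been optimized.

## Appendix A: Geometry of critical clusters

Let $V(x,r)$ be the number of sites within distance $r$ of $x$. Say that $x$ *reaches* $r$ if some site is at distance $r$ from it. The thin-shell argument of Nachmias and Peres [22] gives

$$
\mathbb P\big(0\text{ reaches }r,\ V(0,r)\le v\big)\le(C/r)\,e^{-\kappa r^2/v}. \tag{A1}
$$

We recall it. We may assume $v\ge r$. Call a shell (the sites at a given distance) thin if it has at most $4v/r$ sites. On the event in (A1), at least $r/4$ of the shells with radii in $[r/2,r]$ are thin. Explore the cluster shell by shell. By (11), applied to the unexplored bonds, it survives $m=\lceil8C_1v/r\rceil$ steps beyond a thin shell with conditional probability at most $1/2$. Select the first thin shell of radius at least $r/2$, then the first one at least $m$ further out, and so on. At least $r/4m$ shells are selected by radius $r$. The probability is therefore at most $(2C_1/r)2^{1-r/4m}$, which gives (A1).

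For a cluster of $n$ sites, let $W$ be the smallest number such that $W\ge\sqrt n$ and

$$
V(x,r)\ge r^3/W\quad\text{whenever }x\text{ reaches }r\in\{1,2,4,\dots\}. \tag{A2}
$$

If $x$ reaches such an $r$, then $r^3\le nW\le W^3$. The diameter is therefore less than $2W$.

*Proof of (14).* We may assume $w\ge1$. By (10), $\nu[n>w^2]\le Cw^{-3}$. Any other cluster with $W>w$ has a pair $(x,r)$ violating (A2) with $w$ in place of $W$. Choose one with $r$ minimal. Then $r\ge2$ and $V(x,r/2)\ge r^3/8w$. Each site $y$ counted by $V(x,r/2)$ reaches $r/2$ and has $V(y,r/2)<r^3/w$. By (A1), the number of these clusters per lattice site is at most

$$
\sum_{r=2,4,8,\dots}\frac{8w}{r^3}\cdot\frac Cr\,e^{-\kappa w/r}\le Cw^{-3}.
$$

*Proof of (12) with $H=CW^3$.* For $j=1$ take the whole cluster, and for $j\ge n$ take single sites. Otherwise choose a power of two $r$ with $2Wj^{-1/3}\le r<4Wj^{-1/3}$. Take a maximal set of centers at mutual distances greater than $2r$. If there is more than one center, each reaches $r$ and their balls of radius $r$ are disjoint. By (A2) their number is at most $\max(1,nW/r^3)\le j/2$.

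Grow a breadth-first forest from the centers. Its depth is at most $2r$. Repeatedly detach a minimal subtree of descendants with at least $2n/j$ sites. At most $j/2$ subtrees are detached, each with at most $1+4dn/j$ sites, and at most one smaller remainder is left per center. This gives at most $j$ pieces, of size at most $CW^2/j$ and diameter at most $4r$, as required.

## Appendix B: A bound on the local concentration

We prove (28) by adapting the pairing argument of [3] to a random medium. Fix a large $t$ and put $\ell=t^{1/(4d)}$. Call $w\in\mathcal K_\infty$ *good* if $\sup_vP_u(w,v)\le A_1/u$ for all $u>0$, where $A_1$ is a large constant.

Good sites can be detected locally. Consider the event that the cluster of $w$ leaves $w+\Lambda_\ell$, and that the walker from $w$, killed on leaving this box, has all transition probabilities at most $A_1/2u$ for $u\le\ell$. By (18) the event holds if $w\in\mathcal K_\infty$ and $T(w)\le A_1/2$, so its probability is at least $\theta/2$. Conversely, if the event holds, $w\in\mathcal K_\infty$ and $T(w)\le\ell$, then $w$ is good, by (17) and (18).

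For $t^{1/d}\le s\le t$ let $Q=(z+\Lambda_{\sqrt s})\cap\mathcal K_\infty$ and $V=\theta s^{d/2}/4$. Call $z\in\mathcal K_\infty$ *regular* if $T\le\ell$ on $Q$ and $Q$ has at least $V$ good sites. The local events are independent on each sublattice of spacing $\lceil3\ell\rceil$. By Hoeffding's inequality and the tail bounds on $T$ and on finite clusters, a site of $\mathcal K_\infty$ is irregular with negligible probability, uniformly in $s$.

For regular $z$ and any $x,y\in Q$, possibly equal, we claim that

$$
\Pr(X^x_s=X^y_s=z)\ge q\equiv\kappa s^{1-d}/\ln t. \tag{B1}
$$

Consider

$$
I=\int_0^s\sum_{w\ \rm good}P_u(x,w)P_u(y,w)P_{s-u}(w,z)\,du.
$$

Keeping only $s/3\le u\le2s/3$ and $w\in Q$, (18) gives $I\ge\kappa s^{1-d}$. If the walkers from $x$ and $y$ first meet at time $\sigma$ and site $v$, then $P_u(x,w)P_u(y,w)=E[P_{u-\sigma}(v,w)^2;\sigma\le u]$. Bound one factor by $\min(1,A_1/(u-\sigma))$ and sum over $w$. This gives

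$$
I\le C\ln t\;E[P_{s-\sigma}(v,z);\sigma\le s]=C\ln t\,\Pr(X^x_s=X^y_s=z),
$$

which proves (B1).

At time $t'$, group the particles in $Q$ into disjoint pairs, leaving at most one over. The occupation of $z$ at time $t'+s$ is at most the number of particles that arrive there, minus the number of pairs whose members both arrive. Hence, for regular $z$,

$$
\rho_{t'+s}(z)\le\sum_x\Big[P_s(x,z)-\frac q2\mathbf 1_Q(x)\Big]\rho_{t'}(x)+\frac q2.
$$

The bracket is nonnegative by (B1). If $\mu V\ge2$, inserting $\rho\le\mu+(\rho-\mu)_+$ gives

$$
\rho_{t'+s}(z)\le\mu(1-qV/4)+\sum_xP_s(x,z)\big(\rho_{t'}(x)-\mu\big)_+.
$$

Put $S(t',\mu)=\langle(\rho_{t'}(0)-\mu)_+\rangle_\infty$. By translation invariance,

$$
S\big(t'+s,\ \mu(1-qV/4)\big)\le S(t',\mu)+\text{negligible}. \tag{B2}
$$

Moreover $S$ is nonincreasing in $\mu$. It is also nonincreasing in time, because $\rho_{t'+u}(z)\le\sum_xP_u(x,z)\rho_{t'}(x)$.

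Start from $S(0,1)=0$ and iterate (B2), choosing $s$ at each step so that $V=\max(2/\mu,\sqrt t)$. Stop when $\mu$ first falls below $\mu_*=At^{-1}\ln t$. All these values of $s$ lie in $[t^{1/d},t]$. A step of duration $s$ lowers $\ln\mu$ by at least $qV/4\ge\kappa s/(V\ln t)$, and reduces $\mu$ by less than half. The total duration is therefore at most

$$
C\ln t\int_{\mu_*/2}^1\Big(\frac2\mu+\sqrt t\Big)\frac{d\mu}\mu\le\frac{Ct}{A}+C\sqrt t\,\ln^2t.
$$

This is less than $t$ for large $A$ and $t$. There are at most $t$ steps, so $S(t,\mu_*)$ is negligible, which proves (28).
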